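# A short proof of holonomicity and the exactness criterion for hypergeometric systems with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichelt, Sevenheck and Walther proved that the Euler–Koszul complex of a twisted toric module has holonomic homology, and that it is exact precisely when the parameter is not a quasi-degree. We give a proof of about a page. It uses no theory of binomial ideals, no faces of cones, no induction on composition series, and no earlier result on hypergeometric systems. We then derive their duality theorem for better behaved GKZ systems without Cohen–Macaulay theory, and recover their rank and regularity corollaries.

## 1. Statement and background

Let $A=(a_{ij})$ be any integer $d\times n$ matrix, with columns $a_j$. Let $D=\mathbb C\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra, graded by $\deg\partial_j=a_j=-\deg x_j$. Put $R=\mathbb C[\partial]$ and $E_i=\sum_j a_{ij}x_j\partial_j$.

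For a $\mathbb Z^d$-graded $R$-module $M$, the formulas
$$s_i(P\otimes m)=P(E_i+u_i)\otimes m\qquad(P\in D,\ m\in M_u)$$
define commuting $D$-linear endomorphisms of $D\otimes_RM$. For $\beta\in\mathbb C^d$, the *Euler–Koszul complex* $\mathcal K(M;\beta)$ is the Koszul complex of $s_1-\beta_1,\dots,s_d-\beta_d$. We write $H_q(M;\beta)$ for its homology.

The set $\operatorname{qdeg}M$ of *quasi-degrees* is the Zariski closure of $\{u:M_u\ne0\}$ in $\mathbb C^d$. The *rank* of a $D$-module $H$ is $\dim_{\mathbb C(x)}\mathbb C(x)\otimes_{\mathbb C[x]}H$.

**Theorem 1.** *Let $M$ be a finitely generated $\mathbb Z^d$-graded $R$-module with the following property.*

> $(*)$ *Whenever the columns $a_j$, $j\in J$, are linearly dependent, some nonzero polynomial in the $\partial_j$, $j\in J$, annihilates $M$.*

*Then:*

**(a)** *Every $H_q(M;\beta)$ is holonomic.*

**(b)** *The following are equivalent: (i) $\beta\in\operatorname{qdeg}M$; (ii) $H_0(M;\beta)$ has positive rank; (iii) $\mathcal K(M;\beta)$ is not exact.*

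**(c)** *The rank of $H_0(M;\beta)$ is upper semicontinuous in $\beta$.*

### The modules covered

Given dependent columns indexed by $J$, choose $v\ne w\in\mathbb N^J$ with $Av=Aw$. Condition $(*)$ is then immediate in the following cases.

- A *twisted toric* (ttoric) module of [RSW] has, by definition, a finite filtration with cyclic factors, each killed by a binomial $\partial^v-c\,\partial^w$. The product of these binomials kills $M$.

- Let $N$ be a finitely generated abelian group with torsion subgroup of order $\ell$ and free quotient $\mathbb Z^d$. Let $\mathcal A=(\mathbf a_1,\dots,\mathbf a_n)$ be lifts of the columns to $N$. Then $\ell\mathcal Av=\ell\mathcal Aw$. So every $\mathbb C[\mathbb N\mathcal A]$-module, and every finite iterated extension of such modules, is killed by a power of $\partial^{\ell v}-\partial^{\ell w}$. This covers the *$\mathcal A$-toric* modules and the semigroup modules $M_T$ of [RSW].

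Thus Theorem 1 contains the main theorem [RSW, Theorem 3.1], its form for groups with torsion [RSW, Theorem 4.4], and the rank statement [RSW, Lemma 3.3]. It does not need their standing assumptions that the cone is pointed and that $\mathbb ZA=\mathbb Z^d$.

### Previous proofs

The theorem is due to Matusevich, Miller and Walther [MMW] for toric modules. Dickenstein, Matusevich and Miller [DMM, §4] extended it to toral modules, which include the twisted toric ones. These proofs and that of [RSW] follow one route:

1. Filter $M$ by quotients by binomial primes. With torsion, this uses the Eisenbud–Sturmfels theory of binomial ideals.
2. Identify $H_0$ of each factor with a classical GKZ system.
3. Quote the theorems of Gelfand, Graev, Kapranov and Zelevinsky, and of Adolphson [Ad], that classical GKZ systems are holonomic and have nonzero rank.
4. Treat higher homology separately, and return to $M$ by induction with long exact sequences.

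The simplest proof I know of classical holonomicity is that of Berkesch, Griffeth and Miller [BGM]. It uses torus orbits, transversality and homogenization. It does not treat coefficient modules, higher homology or nonvanishing. More recently, Görlach and Sevenheck [GS] proved holonomicity and duality results for a Lie-theoretic generalization of the complex. Fu [Fu] proved holonomicity and a rank formula for a related module using the six functors.

### What is new

The contribution is the proof, which uses none of the four steps above. The operators $s_i$ are formally conjugate to the degree operators of $M$. For semigroup rings this is the familiar formula for Dwork's twisted differential (see [Ad, Fu]). The new observation is that this conjugation computes the annihilator of $D\otimes_RM$ over $\mathbb C[x][s]$ exactly. Both directions of the exactness criterion follow, with nonvanishing reduced to Cramer's rule. In particular, the classical theorems quoted in step 3 are proved along the way.

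Lemma 3, and the deduction of finite generation from it, follow the plan of [BGM]. Here a choice of transcendence basis replaces their geometric argument and handles all $M$ at once.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 give the applications.

## 2. Proof of Theorem 1

Since $D=\mathbb C[x]\otimes_{\mathbb C}R$, we have $D\otimes_RM=M[x]$. Let $y_j$ be the action of $\partial_j$ on $M$, and let $\delta_i$ act on $M_u$ as the scalar $u_i$. Extend both operators $\mathbb C[x]$-linearly. On $M[x]$, the element $\partial_j\in D$ acts as $\partial/\partial x_j+y_j$, and
$$s_i=\delta_i+\sum_j a_{ij}x_jy_j .$$
As for any Koszul complex, $s_i-\beta_i$ acts as zero on every $H_q(M;\beta)$.

**Lemma 2.** *Let $p\in\mathbb C[x][z_1,\dots,z_d]$. Then $p(x,s)$ annihilates $M[x]$ if and only if $p(x,\beta)=0$ in $\mathbb C[x]$ for all $\beta\in\operatorname{qdeg}M$.*

*Proof.* Work in the ring $\operatorname{End}_{\mathbb C}(M)[[x]]$ and put $X=\sum_jx_jy_j$. Since $[\delta_i,y_j]=a_{ij}y_j$, the commutator $[\delta_i,X]=\sum_ja_{ij}x_jy_j$ commutes with $X$. Hence $e^{-X}\delta_ie^X=\delta_i+[\delta_i,X]=s_i$, and so
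$$p(x,s)=e^{-X}\,p(x,\delta)\,e^{X}.$$
Thus $p(x,s)=0$ if and only if $p(x,\delta)=0$. The latter operator multiplies $M_u[x]$ by $p(x,u)$. It vanishes exactly when $p(x,u)=0$ for every $u$ with $M_u\neq0$. This is a Zariski closed condition on $u$. ∎

Choose finitely many homogeneous generators of $M$. Let $F_kM$ be the span of their products with monomials in $\partial$ of total degree at most $k$. Then $F_k=(F_kM)[x]$ is a good filtration of $M[x]$ for the order filtration of $D$. Its associated graded module $G=(\operatorname{gr}M)[x]$ is finitely generated over $\operatorname{gr}D=\mathbb C[x,\xi]$, with $\xi_j$ acting through $y_j$.

The operator $s_i-E_i=\delta_i-\sum_ja_{ij}x_j\,\partial/\partial x_j$ preserves each $F_k$. So $s_i$, like $E_i$, induces on $G$ multiplication by
$$\sigma_i=\sum_ja_{ij}x_j\xi_j .$$
Put $Q=\mathbb C[x,\xi]/(\operatorname{Ann}G,\sigma_1,\dots,\sigma_d)$.

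**Lemma 3.** *The residue field $L$ of any prime of $Q$ has transcendence degree at most $n$ over $\mathbb C$. Thus $\dim Q\le n$.*

*Proof.* Choose $J$ so that the images of the $\xi_j$, $j\in J$, form a transcendence basis of the subfield $\mathbb C(\xi)\subseteq L$. The columns $a_j$, $j\in J$, are linearly independent. Otherwise the top-degree form of the polynomial in $(*)$ would annihilate $G$ and give an algebraic relation among these $\xi_j$.

Since $\xi_j\ne0$ in $L$ for $j\in J$, the relation $\sum_jx_j\xi_j\,a_j=0$ can be solved for the $x_j$ with $j\in J$. Hence $L$ is algebraic over the field generated by the $n$ elements $\xi_j$ $(j\in J)$ and $x_j$ $(j\notin J)$. ∎

**Proof of (a).** Write $H=H_q(M;\beta)=Z/B$, where $B\subseteq Z\subseteq M[x]^r$ are the boundaries and cycles. Give $H$ the induced filtration. Then $\operatorname{gr}H$ is a subquotient of $G^r$, so it is finitely generated and killed by $\operatorname{Ann}G$. For $c\in Z\cap F_k^r$ we have
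$$E_ic\equiv\beta_ic-(s_i-E_i)c\pmod B,$$
and the right side lies in $Z\cap F_k^r$. So $\sigma_i$ kills $\operatorname{gr}H$ too. The characteristic variety of $H$ therefore lies in $\operatorname{Spec}Q$, and $H$ is holonomic by Lemma 3. ∎

**Proof of (b) and (c).** Put $\Bbbk=\mathbb C(x)$ and $W=\Bbbk\otimes_{\mathbb C[x]}M[x]$. Make $W$ a $\Bbbk[z]$-module by letting $z_i$ act as $s_i$.

By Lemma 3, every residue field of the finitely generated $\Bbbk$-algebra $\Bbbk\otimes_{\mathbb C[x]}Q$ is algebraic over $\Bbbk$. So this algebra is finite-dimensional, and so is $\Bbbk\otimes_{\mathbb C[x]}(G/\sum_i\sigma_iG)$. The latter therefore vanishes in all degrees above some $k_0$, which says that
$$F_kW=F_{k-1}W+\sum_is_iF_{k-1}W\qquad(k>k_0).\tag{1}$$
Thus $W$ is generated over $\Bbbk[z]$ by the finite-dimensional space $F_{k_0}W$.

Write $W$ as the cokernel of a matrix $\Phi(z)$ over $\Bbbk[z]$ with $g$ rows. Then
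$$\operatorname{rank}H_0(M;\beta)=\dim_\Bbbk W/(s-\beta)W=g-\operatorname{rk}_\Bbbk\Phi(\beta).$$
This proves (c). It remains to prove the implications in (b).

*(i)⇒(ii).* Suppose the rank is zero. Then some $g\times g$ minor $p$ of $\Phi$ is nonzero at $\beta$. By Cramer's rule, $p$ annihilates $W$. After clearing denominators, $p\in\mathbb C[x][z]$ annihilates $M[x]\subseteq W$ and satisfies $p(x,\beta)\neq0$. Lemma 2 gives $\beta\notin\operatorname{qdeg}M$.

*(ii)⇒(iii).* This is clear.

*(iii)⇒(i).* Suppose $\beta\notin\operatorname{qdeg}M$. Choose $p\in\mathbb C[z]$ vanishing on $\operatorname{qdeg}M$ with $p(\beta)=1$. By Lemma 2, $p(s)$ acts as zero on the complex. It also acts as $p(\beta)=1$ on the homology, so the complex is exact. ∎

## 3. Duality

Let $N$, $\ell$ and $\mathcal A$ be as in Section 1, and write $\bar w\in\mathbb Z^d$ for the image of $w\in N$. Assume that $A$ has rank $d$. Put $C=A\mathbb R^n_{\ge0}$ and
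$$K=\{w\in N:\bar w\in C\},\qquad K^\circ=\{w\in N:\bar w\in\operatorname{int}C\}.$$
For $T=K$ or $K^\circ$, let $M_T=\bigoplus_{w\in T}\mathbb Ct^w$, with $\partial_jt^w=t^{w+\mathbf a_j}$ and $\deg t^w=\bar w$. The modules $H_0(M_T;\beta)$ are the *better behaved GKZ systems* of Borisov and Horja.

Write $\mathbb D$ for the holonomic dual and $H^-$ for the twist of $H$ by $(x,\partial)\mapsto(-x,-\partial)$. Put $\varepsilon=\sum_ja_j$.

**Theorem 4** ([RSW, Theorem 5.9 and its proof]). *For every $\beta$, the higher Euler–Koszul homology of $M_K$ and of $M_{K^\circ}$ vanishes, and*
$$\mathbb DH_0(M_K;\beta)\cong H_0(M_{K^\circ};-\beta)^-.$$
*Consequently $H_0(M_K;\beta)$ and $H_0(M_{K^\circ};-\beta)^-$ have a perfect horizontal pairing over $\mathbb C(x)$, and their solution spaces at a generic point are dual.*

Borisov and Han [BH] first constructed such a pairing on solutions, for $N$ a lattice and columns in an affine hyperplane. The parameter is written $-\beta-\varepsilon$ in [RSW] because of a grading shift, explained in the remark below.

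The proof in [RSW] decomposes $M_K$ by characters of the torsion subgroup. It then uses Hochster's Cohen–Macaulay theorem, the Danilov–Stanley description of the canonical module, and the duality and vanishing theorems of [MMW]. We keep the Koszul self-duality computation of [MMW, §6], giving it in full, and replace the commutative algebra by one convexity lemma.

Cellular resolutions of the kind used in this lemma go back to [BS, BPS, HHL]; see [BCSY] for normalizations of toric rings. Let $\omega=\partial_1\cdots\partial_nR$, a free module on one generator of degree $\varepsilon$.

**Lemma 5.** *The module $M_K$ has a finite resolution $P$ by finitely generated graded free $R$-modules such that $P^\vee=\operatorname{Hom}_R(P,\omega)$ has cohomology $M_{K^\circ}$ in degree $n-d$ and zero elsewhere.*

*Proof.* For $w\in N$, let $Y_w$ be a copy of the $(n-d)$-dimensional affine space $\{\lambda\in\mathbb R^n:A\lambda=\bar w\}$. The hyperplanes $\lambda_j\in\mathbb Z$ cut it into relatively open polytopes, which we call cells. Translation by $\nu\in\mathbb Z^n$ gives a cellular isomorphism $Y_w\to Y_{w+\mathcal A\nu}$.

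Define two complexes, with complex coefficients and with the summand for $w$ in degree $\bar w$:

- $P$ is the direct sum over $w$ of the cellular chain complexes of $Y_w\cap\mathbb R^n_{\geq0}$.
- $P'$ is the direct sum over $w$ of the complexes of cellular cochains on $Y_w$ supported on finitely many cells, all lying in $\mathbb R^n_{>0}$.

On both, let $\partial_j$ act by translation by the $j$th unit vector. The coordinatewise floor and ceiling are constant on each cell. So $P$ is $R$-free on the cells in $[0,1)^n$, and $P'$ is $R$-free on the cells in $(0,1]^n$. These bases are finite, because $\bar w$ is bounded on them and $N$ has finite torsion.

The convex set $Y_w\cap\mathbb R^n_{\ge0}$ is nonempty exactly when $w\in K$. Its homology is then spanned by the class of a point, and translations preserve this class. So $P$ resolves $M_K$.

The summand of $P'$ for $w$ computes the compactly supported cohomology of the open convex set $Y_w\cap\mathbb R^n_{>0}$. Since $A\mathbb R^n_{>0}=\operatorname{int}C$, this set is nonempty exactly when $w\in K^\circ$. It is then homeomorphic to $\mathbb R^{n-d}$, so the cohomology is $\mathbb C$ in degree $n-d$ and zero elsewhere. Fix an orientation of $\ker A$. The identification with $\mathbb C$ sums a cochain over the oriented top cells, so translations preserve it. Thus $P'$ has cohomology $M_{K^\circ}$ in degree $n-d$ only.

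It remains to identify $P'$ with $P^\vee$. For a cochain $\varphi\in P'$ on $Y_w$ and an oriented cell $c\subseteq Y_v\cap\mathbb R^n_{\ge0}$, put
$$\langle\varphi,c\rangle=\sum_{\nu\in\mathbb Z^n,\ \mathcal A\nu=v+w}\varphi(\nu-c)\,\partial^\nu .$$
Nonzero terms have all $\nu_j\ge1$, so the sum lies in $\omega$. The pairing is graded and $R$-bilinear. It respects the differentials because $c\mapsto\nu-c$ is a chain map. If $c\subseteq[0,1)^n$ and $\nu-c\subseteq(0,1]^n$, then $\nu=(1,\dots,1)$. So the two bases are dual under $c\mapsto(1,\dots,1)-c$, and $P'\cong P^\vee$. ∎

*Proof of Theorem 4.* The modules $M_K$ and $M_{K^\circ}$ are finitely generated by Lemma 5 and satisfy $(*)$ by Section 1. So Theorem 1 applies to them.

The functor $\mathcal K(-;\beta)$ is exact, since $D$ is free over $R$. Hence $\mathcal L=\operatorname{Tot}\mathcal K(P;\beta)$ is a finite complex of finitely generated free $D$-modules with homology $H_q(M_K;\beta)$. In homogeneous bases, its maps are right multiplication by matrices over $R$ and by the operators $\pm(E_i+u_i-\beta_i)$. Here $u$ is the degree of the relevant basis element of $P$.

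Make $\operatorname{Hom}_D(\mathcal L,D)$ a complex of left modules using the anti-automorphism $x_j^*=-x_j$, $\partial_j^*=\partial_j$. This is the usual transposition followed by the twist $(\ )^-$. Dualizing transposes each matrix and applies $*$ to its entries. The map $*$ fixes $R$, and
$$(E_i+u_i-\beta_i)^*=-\bigl(E_i+(\varepsilon_i-u_i)+\beta_i\bigr).$$
Here $\varepsilon-u$ is the degree of the dual basis element of $P^\vee$. By self-duality of the Koszul complex, $\operatorname{Hom}_D(\mathcal L,D)$ is therefore isomorphic to $\operatorname{Tot}\mathcal K(P^\vee;-\beta)$, with Koszul degree $q$ placed in cohomological degree $d-q$. By Lemma 5, its cohomology in degree $n+q$ is $H_{-q}(M_{K^\circ};-\beta)$.

On the other hand, $H_q(M_K;\beta)$ is holonomic, so $\operatorname{Ext}^p_D(H_q(M_K;\beta),D)=0$ for $p\ne n$ [HTT, §2.6]. The same cohomology is thus $\operatorname{Ext}^n_D(H_q(M_K;\beta),D)$. We obtain
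$$\bigl(\mathbb DH_q(M_K;\beta)\bigr)^-\cong H_{-q}(M_{K^\circ};-\beta)\qquad(q\in\mathbb Z).$$
Koszul homology vanishes in negative degrees, so both sides vanish unless $q=0$.

Finally, a holonomic module is an integrable connection on a dense open set, and there its holonomic dual is the dual connection [HTT, Proposition 3.1.6 and Example 2.6.10]. This gives the two pairings. ∎

**Remark on the grading.** The proof in [RSW] identifies $M_{K^\circ}$ with $\operatorname{Ext}^{n-d}_R(M_K,R)$, in which $t^w$ has degree $\bar w-\varepsilon$. The complex depends only on the difference between degree and parameter. So their parameter $-\beta-\varepsilon$, with that grading, gives exactly our module.

Their statement must be read with this shift. For example, take $N=\mathbb Z$, $A=(1\ \ 2)$, $\beta=-1$, and the grading $\deg t^w=w$. The systems for $M_{K^\circ}$ at $-\beta$ and at $-\beta-\varepsilon$ consist of $\partial_1^2f=\partial_2f$ together with $E_1f=0$ and $E_1f=-3f$, respectively. The first has the solution $1$. The second has no nonzero rational solution: comparing pole orders shows that such a solution would be polynomial in $x_1$, and its leading coefficient would then be constant, forcing a nonnegative weight. So the two systems differ even over $\mathbb C(x)$.

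## 4. Rank and regularity

**Corollary 6** ([RSW, Corollary 5.8]). *Let $\Delta=\operatorname{conv}(0,a_1,\dots,a_n)$. For every $\beta$, both $H_0(M_K;\beta)$ and $H_0(M_{K^\circ};\beta)$ have rank $\ell\,d!\operatorname{vol}\Delta$, where $\operatorname{vol}$ is Euclidean volume.*

*Proof.* By duality it suffices to treat $M=M_K$. Higher homology vanishes, so the rank equals the Euler characteristic of the Koszul complex of $s-\beta$ on $W$. A finite free resolution of $W$ shows that this is the rank $r$ of $W$ over $\Bbbk[z]$. By (1), $F_{k_0+k}W=\Bbbk[z]_{\le k}F_{k_0}W$. Hence $\dim F_kM\sim rk^d/d!$.

Choose as generators of $M$ all $t^w$ with $\bar w\in A[0,1]^n$. Taking integer parts of coordinates shows that $F_kM$ contains every $t^w$ with $\bar w\in k\Delta$. It is also spanned by monomials with $\bar w\in(k+n)\Delta$. Counting lattice points gives $r=\ell\,d!\operatorname{vol}\Delta$. ∎

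The last corollary, like its counterpart in [RSW], rests on the regularity of classical homogeneous GKZ systems. This is the only place where we quote a hypergeometric result.

*Hotta's theorem* [Ho]. If the columns of an integer matrix $B$ lie in an affine hyperplane missing the origin, then $D/D(I_B,E-\gamma)$ is regular holonomic for every $\gamma$. Here $I_B$ and $E$ are the toric ideal and the Euler operators of $B$.

**Corollary 7** (cf. [RSW, Corollary 4.5]). *If some linear functional equals $1$ on every $a_j$, then all the modules $H_q(M;\beta)$ in Theorem 1 are regular holonomic.*

*Proof.* It suffices to treat a simple subquotient $H$. The $E_i$ act diagonalizably on $H$, since $E_i$ acts as $\beta_i-u_i$ on the degree $u$ part of $H_q(M;\beta)$. Each element of $H$ is killed by a power of $\operatorname{Ann}_RM$, since that ideal lowers the $x$-degree in $M[x]$.

Choose a nonzero simultaneous eigenvector $h\in H$, say with eigenvalue $\gamma$, whose annihilator $\mathfrak p\subseteq R$ is maximal among those of such vectors. Then $\mathfrak p$ is graded and, by maximality, prime. Hence it contains $\operatorname{Ann}_RM$.

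Let $J=\{j:\partial_j\notin\mathfrak p\}$, and let $A_J$ be the corresponding submatrix. Choose a point of $V(\mathfrak p)$ whose coordinates in $J$ are all nonzero. Rescaling the variables fixes the $E_i$, so we may assume that these coordinates equal $1$. As $\mathfrak p$ is graded, it vanishes on the torus orbit of this point. Therefore
$$\mathfrak p\subseteq RI_{A_J}+(\partial_j:j\notin J).$$
The right side is a prime of dimension $\operatorname{rk}A_J$, while $(*)$ gives $\dim R/\mathfrak p\le\operatorname{rk}A_J$. So equality holds.

Thus $H=Dh$ is a quotient of $D/D(\mathfrak p,E-\gamma)$. This module is the pullback along $\mathbb C^n\to\mathbb C^J$ of a GKZ system of $A_J$, so it is regular by Hotta's theorem. ∎
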